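\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[titletoc,title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Non null controllability of viscous water waves}
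\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Navier--Stokes equations with a free surface and surface
tension, in dimension two or three, near the state of rest. We prove that the
linearized equations are not null-controllable in any time if the control region
misses a single vertical segment joining the surface to the bottom. We also prove
that the nonlinear equations are not small-time locally null-controllable by an
interior force, even one that acts everywhere except in a thin layer under the
surface. The obstruction is a family of overdamped capillary waves. Their
superpositions behave like harmonic polynomials, which lets us adapt the argument
by Runge's theorem that Koenig devised for the Grushin equation.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{The problem of controllability of viscous water waves}

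Let $n\in\{1,2\}$ and $\T=\R/2\pi\Z$. An incompressible fluid of density $1$
fills the region $\{x\in\T^n,\ -b<y<h(t,x)\}$, where $h$ has mean zero. It has
viscosity $\nu>0$ and surface tension $\sigma>0$, and the gravity is $g\ge0$.
Under a force $f$, its velocity $u=(u^x,u^y)$ satisfies
\begin{equation}\label{eq:ns}
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=f,\quad \dv u=0
 &&\text{for }-b<y<h,\\
&(pI-2\nu D(u))\mathbf n=(gh-\sigma\cM(h))\mathbf n,\quad
 \partial_th=u\cdot\mathbf n&&\text{for }y=h,\\
&u=0&&\text{for }y=-b.
\end{aligned}
\end{equation}
Here $D(u)$ is the symmetric gradient, $\mathbf n=(-\nabla h,1)$ and
$\cM(h)=\dv\big(\nabla h/\sqrt{1+|\nabla h|^2}\big)$. We ask whether a localized
force can bring the fluid exactly to rest, with a flat surface, in finite time.

We begin with the linearization at rest, posed in $\Omega=\T^n\times(-b,0)$. We
allow a second control $f_\Gamma$, a stress applied on the surface
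$\Gamma=\{y=0\}$; an external pressure is a special case. The unknowns are a
divergence-free field $v$ that vanishes at the bottom and the elevation $h$. The
equations are $\partial_th=v^y|_\Gamma$ and
\begin{equation}\label{eq:lin}
\int_\Omega\big(\partial_tv\cdot\psi+2\nu D(v):D(\psi)\big)
+\int_\Gamma(gh-\sigma\Delta h)\psi^y
=\int_\Omega f\cdot\psi+\int_\Gamma f_\Gamma\cdot\psi
\end{equation}
for every smooth divergence-free $\psi$ that vanishes at the bottom. Solutions
have finite energy: $v\in C_tL^2\cap L^2_tH^1$ and $h\in C_tH^1$.

\begin{definition}
Let $\omega$ be a closed subset of $\overline\Omega$. The linearized equations
are \emph{null-controllable on $\omega$ in time $T$} if, for each initial state
of finite energy, there are square integrable controls $f$ and $f_\Gamma$,
supported in $\omega$ and $\omega\cap\Gamma$, for which $(v,h)(T)=0$.
\end{definition}

The answer involves the capillary velocity
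\[c=\frac{\sigma}{2\nu}.\]

\begin{theorem}\label{th:lin}
Let $T>0$ and let $\omega\subset\overline\Omega$ be closed. Assume that $\omega$
does not meet $\{x_0\}\times[-cT,0]$ for some $x_0\in\T^n$. Then the linearized
equations are not null-controllable on $\omega$ in time $T$. More precisely,
there is a real analytic $h_0$ of mean zero such that the state $(0,h_0)$ cannot
be steered to zero.
\end{theorem}

In particular, null-controllability fails for \emph{every} $T$ if $\omega$ misses
one vertical segment from the surface to the bottom. This covers a force in a
small ball, and a pressure on any proper closed subset of the surface. If
$\omega$ is only assumed to lie in $\{y\le-d\}$, null-controllability requires
$T\geq2\nu d/\sigma$.

Nonlinear terms sometimes restore a controllability that the linearization lacks
\cite{coron}. Our second theorem shows that they do not do so here in small time.
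We measure a force by
\[|f|_*=\sum_{k\in\Z^n}\int_\R(1+|\tau|+|k|^2)^{-1/4}\,
|\hat f(\tau,k,\cdot)|_{L^2(-b,0)}\,d\tau,\]
where $\hat f$ is its Fourier transform in $(t,x)$. If
$f\in H^2((0,T)\times\Omega)$ is extended by zero, then $f\in H^{2/5}(\R;H^1)$,
and the Cauchy--Schwarz inequality gives $|f|_*\le C_T|f|_{H^2}$. When $|f|_*$
and $|h_0|_{H^5}$ are small, \eqref{eq:ns} has a unique small solution starting
from $(0,h_0)$, in a class described in Section~\ref{sec:setting}.

\begin{theorem}\label{th:nl}
Let $0<d<b$. There are $T_0,\delta_0,\rho>0$ such that the following holds for
every large enough integer $N$. If $T\le T_0$, if $f$ is supported in
$[0,T]\times\{y\le-d\}$ and if $|f|_*\le\delta_0$, then the solution of
\eqref{eq:ns} with initial state
\[u_0=0,\qquad h_0(x)=e^{-\rho N/2}\cos(Nx_1)\]
is not at rest at time $T$.
\end{theorem}

These initial states tend to zero in $C^\infty$. Hence \eqref{eq:ns} is not
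small-time locally null-controllable by forces that stay at a positive distance
from the surface. In large time, we exclude controls whose size is proportional
to that of the data, which are the ones that linearization methods provide.

\begin{cor}\label{th:cost}
Let $T$, $\omega$ and $h_0$ be as in Theorem~\ref{th:lin}, with
$\omega\subset\{y\le-d\}$ for some $d\in(0,b)$. Let $C_1>0$. If $\eps>0$ is small
enough, no force supported in $[0,T]\times\omega$ with
$|f|_{H^2((0,T)\times\Omega)}\le C_1\eps$ brings the solution of \eqref{eq:ns}
from $(0,\eps h_0)$ to rest at time $T$.
\end{cor}

\subsection{Bibliographical comments}

The Cauchy problem for \eqref{eq:ns} near rest goes back to Beale
\cite{beale81,beale84}; see \cite{nty} for the periodic case. The known
controllability results for neighbouring systems are positive. In a fixed domain,
the Navier--Stokes equations are locally null-controllable from any open set in
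any time \cite{imanuvilov,fcgip}; see the preprint \cite{global} for global
results. Without viscosity, Alazard, Baldi and Han-Kwan \cite{abhk} proved that
two-dimensional gravity-capillary waves are locally exactly controllable, in any
time, by a pressure on any open part of the surface. Zhu \cite{zhu} treated
dimension three under the geometric control condition. There are also positive
results for a viscous fluid bounded by a damped beam \cite{bt}, for a
one-dimensional viscous free boundary model \cite{gz}, and for the linearized
Stefan problem with surface tension \cite{gm}. To our knowledge, the
null-controllability of \eqref{eq:ns}, and even of its linearization, had
remained open. Our theorems show that viscosity and a free surface together
destroy a property that each of them allows separately.

The idea behind Theorem~\ref{th:lin} is due to Koenig \cite{koenig}. For the
Grushin equation, he turned observability into an inequality on polynomials and
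contradicted it with Runge's theorem. He absorbed the difference between the true
eigenfunctions and monomials into multipliers with holomorphic symbols. The method
was developed further in \cite{dk,dkr}, and a positive minimal time for the
Grushin equation had been found in \cite{bcg}. Lemmas~\ref{th:runge}
and~\ref{th:mult} below are versions of Koenig's two steps for harmonic functions
of several variables; multipliers of this kind go back to Lindel\"of
\cite{lindelof}. The overdamped waves that we use are classical
\cite[\S349]{lamb}. For Theorem~\ref{th:nl}, we borrow the change of unknown from
\cite{beale84}, Wiener norms from the study of the Muskat problem \cite{ccgs},
exponential weights from \cite{agmon}, and resolvent estimates on a shifted line
from \cite{an}.

\subsection{Outline of the proof, structure of the article}

At a large horizontal frequency $k$, the linearized equations have a slow mode,
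which decays like $e^{-c|k|t}$ in time and like $e^{|k|y}$ in depth. Sums of slow
modes are therefore close to harmonic functions of $(x,y-ct)$. In
Section~\ref{sec:toy}, we construct such functions that stay bounded on the
control region and develop a pole outside it. In Section~\ref{sec:linproof}, we
transfer them to the true equations and prove Theorem~\ref{th:lin}.

When the control lies in $\{y\le-d\}$, a single frequency $N$ already gives the
linear obstruction, and this simple form of the argument survives the
nonlinearity. The effect of the control on the surface at frequency $N$ is at most
$e^{-\rho N}$. On the other hand, a ripple of frequency $N$ cannot decay faster
than $e^{-CNt}$, even on top of the flow that the control creates. We make this
precise in Sections~\ref{sec:setting} and~\ref{sec:nlproof}.

The technical statements are proved afterwards: the estimate on multipliers in
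Section~\ref{sec:mult}, the slow mode and the resolvent estimates in
Section~\ref{sec:spectral}, and the bounds on the nonlinear terms in
Appendix~\ref{sec:app}. Throughout, $G_k=g+\sigma|k|^2$.

\section{Proof of the non null controllability}
\subsection{The toy model}\label{sec:toy}

Neglect for a moment inertia, gravity and the bottom. The linearized equations
then have the solutions with vertical velocity
$(1-|k|y)\,e^{ik\cdot x+|k|(y-ct)}$. Apart from the first factor, these depend
only on $x$ and $s=y-ct$. This leads us to the space $\cP$ of \emph{harmonic
polynomials}, by which we mean finite sums
\[H(x,s)=\sum_{k\in\Z^n}a_ke^{ik\cdot x+|k|s}.\]
For $n=1$ and $k\ge0$, they are the polynomials in $e^{s+ix}$.

When such a sum is used as a test function, the control sees $H$ at the points
$(x,y-ct)$ with $(x,y)\in\omega$ and $0\le t\le T$. The initial surface sees $H$
at the level $s=-cT$. Null-controllability would bound the second quantity by the
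first. The following form of Runge's theorem prevents this, by placing a pole
just below that level.

\begin{lemma}\label{th:runge}
Let $\cK\subset\T^n\times\R$ be a compact set that does not meet
$\{x_0\}\times[s_0,\infty)$ and contains $\T^n\times\{-R\}$, with $-R<s_0$. Let
$\kappa_1>0$. There is a sequence $H_j\in\cP$, uniformly bounded on $\cK$, whose
coefficients satisfy
\[a^j_k=0\ \text{ if }|k|<\kappa_1,\qquad
\lim_{j\to\infty}a_k^j=e^{-ik\cdot x_0-|k|s_0}\ \text{ if }|k|\ge\kappa_1.\]
\end{lemma}

\begin{proof}
For $s<0$, Poisson's summation formula gives
\[P(x,s):=\sum_ke^{ik\cdot x+|k|s}
=C_n\sum_{m\in\Z^n}\frac{-s}{(|x+2\pi m|^2+s^2)^{(n+1)/2}}.\]
The last sum is harmonic on $(\T^n\times\R)\setminus\{(0,0)\}$ and extends $P$.
Hence $a\mapsto P_a=P(\cdot-x_0,\cdot-a)$ is a real analytic map from an open
interval containing $[s_0,\infty)$ to $C(\cK)$. For large $a$, the Fourier series
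of $P_a$ converges uniformly on $\cK$, so the class of $P_a$ in
$C(\cK)/\overline\cP$ is zero. By analyticity, it is also zero at $a=s_0$.

Choose $H_j\in\cP$ converging to $P_{s_0}$ in $C(\cK)$. Taking Fourier
coefficients at the level $s=-R$ shows that each $a_k^j$ has the stated limit. In
particular the finitely many terms with $|k|<\kappa_1$ are bounded, and we remove
them.
\end{proof}

\subsection{From the toy model to the linearized equations}\label{sec:linproof}

We need to know that the true slow modes differ from those of the toy model by a
holomorphic symbol, and that such symbols do no harm. For $0<\theta<\pi/2$ and
$\kappa_0>0$, let
$\Sigma(\theta,\kappa_0)=\{\kappa_0+te^{i\phi}:\ t\ge0,\ |\phi|\le\theta\}$.

\begin{prop}\label{th:slow}
Let $0<\theta<\pi/2$. There are $\kappa_0\geq1$ and functions $\lambda(\kappa)$
and $V(\kappa,y)$, holomorphic in $\kappa$ near $\Sigma(\theta,\kappa_0)$, such
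that on this sector, for $-b\le y\le0$,
\[|\lambda+c\kappa|\le C,\quad \lambda\neq0,\quad |V(\kappa,0)|\ge\tfrac12,\quad
|V|+|\kappa|^{-1}|\partial_yV|\le C|\kappa|^2|e^{\kappa y}|.\]
Moreover, for $k\in\Z^n$ with $\kappa=|k|\ge\kappa_0$, set
$\lambda_k=\lambda(\kappa)$ and
\[\varphi_k=\Big(\frac{ik}{\kappa^2}\partial_yV,\ V\Big)e^{ik\cdot x},\qquad
\zeta_k=\frac{V(\kappa,0)}{\lambda_k}e^{ik\cdot x}.\]
Then $e^{\lambda_kt}(\varphi_k,\zeta_k)$ solves the linearized equations with no
control.
\end{prop}

For $H\in\cP$ we write
$\gamma(|D|)H=\sum\gamma(|k|)a_ke^{ik\cdot x+|k|s}$. We denote by $\cK^\delta$
the closed $\delta$-neighbourhood of $\cK$.

\begin{lemma}\label{th:mult}
Let $\cK\subset\T^n\times[-R,0]$ be a compact set that contains
$\T^n\times\{-R\}$, and such that $(x,s)\in\cK$ implies
$\{x\}\times[-R,s]\subset\cK$. Let $0<\delta<1$. There is $\theta\in(0,\pi/2)$
such that, for every $\kappa_0\geq1$, there is $C$ with the following property. If
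$\gamma$ is holomorphic near $\Sigma(\theta,\kappa_0)$ with
$|\gamma(\kappa)|\le|\kappa|^2$ there, and if $H\in\cP$ only has frequencies
$|k|\ge\kappa_0+1$, then
\[\sup_\cK\big(|\gamma(|D|)H|+|\nabla_x\gamma(|D|)H|\big)
\le C\sup_{\cK^\delta}|H|.\]
\end{lemma}

These two results are proved in Sections~\ref{sec:slow} and~\ref{sec:mult}.

\begin{proof}[Proof of Theorem~\ref{th:lin}]
Let $R=b+cT+1$ and
\[\cK=(\T^n\times\{-R\})\cup
\{(x,s):\ -R\le s\le y\text{ for some }(x,y)\in\omega\}.\]
This compact set does not meet $\{x_0\}\times[-cT,\infty)$. Choose
$\delta\in(0,1)$ so small that $\cK^\delta$ does not meet
$\{x_0\}\times[s_0,\infty)$, where $s_0=-cT-\delta$. Take $\theta$ from
Lemma~\ref{th:mult} and then $\kappa_0$ from Proposition~\ref{th:slow}. Let $H_j$
be given by Lemma~\ref{th:runge} for the set $\cK^\delta$ and
$\kappa_1=\kappa_0+1$. Define
\[\Phi_j(t,x,y)=\sum_ka_k^je^{\lambda_kt}\varphi_k(x,y).\]
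The vertical and horizontal parts of $\Phi_j(t,x,y)$ are the values at $(x,y-ct)$
of $\gamma_{t,y}(|D|)H_j$ and $\nabla_x\tilde\gamma_{t,y}(|D|)H_j$, where
\[\gamma_{t,y}(\kappa)=e^{(\lambda+c\kappa)t}e^{-\kappa y}V,\qquad
\tilde\gamma_{t,y}(\kappa)
=e^{(\lambda+c\kappa)t}e^{-\kappa y}\kappa^{-2}\partial_yV.\]
Both symbols are $O(|\kappa|^2)$ on the sector, uniformly in $t\in[0,T]$ and
$y\in[-b,0]$. Since $(x,y-ct)\in\cK$ when $(x,y)\in\omega$,
Lemma~\ref{th:mult} gives
\begin{equation}\label{eq:Phi}
\sup_j\ \sup_{[0,T]\times\omega}|\Phi_j|<\infty.
\end{equation}

Now let $(v,h)$ be a solution starting from $(0,h_0)$, and set
$m_k=\int_\Omega v\cdot\varphi_k-G_k\int_\Gamma h\zeta_k$, with no complex
conjugation. We test \eqref{eq:lin} with $\varphi_k$, and the equation of the slow
mode with $v$. Using $\partial_th=v^y$ and $\lambda_k\zeta_k=\varphi_k^y$ on
$\Gamma$, we find
\[m_k'=\lambda_km_k+\int_\Omega f\cdot\varphi_k
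+\int_\Gamma f_\Gamma\cdot\varphi_k.\]
Let $L_j(h_0)=\sum_ka_k^je^{\lambda_kT}G_k\int_\Gamma h_0\zeta_k$. Integrating in
time and summing over $k$,
\begin{equation}\label{eq:moment}
L_j(h_0)=\int_0^T\Big(\int_\Omega f(t)\cdot\Phi_j(T-t)
+\int_\Gamma f_\Gamma(t)\cdot\Phi_j(T-t)\Big)dt-\sum_ka_k^jm_k(T).
\end{equation}
By \eqref{eq:Phi}, the sequence $L_j(h_0)$ is bounded whenever $(0,h_0)$ can be
steered to zero in time $T$.

Consider the Hilbert space of functions of mean zero with
$\sum e^{\delta|k|}|\hat h_0(k)|^2<\infty$. By Proposition~\ref{th:slow}, the
squared norm of $L_j$ on this space is at least a constant times
$\sum_ke^{-(\delta+2cT)|k|}|a_k^j|^2$. For each $|k|\ge\kappa_1$, the $k$th term
tends to $e^{\delta|k|}$, so the sum tends to infinity by Fatou's lemma. The
Banach--Steinhaus theorem gives an $h_0$ in this space with
$\sup_j|L_j(h_0)|=\infty$. Its real or its imaginary part has the same property,
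and is the required datum.
\end{proof}

\subsection{The nonlinear equations in a fixed domain}\label{sec:setting}

Fix $d\in(0,b)$ and two smooth functions $\chi_0,\chi:[-b,0]\to[0,1]$. We take
$\chi_0=1$ near $0$ and $\chi_0=0$ for $y\le-d/2$; we take $\chi=1$ for
$y\ge-d/2$ and $\chi=0$ for $y\le-d$. Functions on $\Gamma$ are extended to
$\Omega$ by $\widehat{Eh}(k,y)=\chi_0(y)e^{|k|y}\hat h(k)$. For test fields $\psi$
as in \eqref{eq:lin}, the divergence theorem gives
\begin{equation}\label{eq:E}
\int_\Gamma P\psi^y=\int_\Omega\nabla(EP)\cdot\psi.
\end{equation}

As in \cite{beale84}, we set
\[\eta=Eh,\quad\Theta(x,y)=(x,y+\eta),\quad J=1+\partial_y\eta,\quad
A=J^{-1}\nabla\Theta,\quad u\circ\Theta=Av.\]
Then $\dv v=0$ in $\Omega$ and $u\cdot\mathbf n=v^y$ on $\Gamma$. Nothing is
changed in $\{y\le-d\}$, where the control acts. For $W=(v,h)$ and
$F=(F_0,F_1,q)$, we write $\cL W=F$ if $\partial_th-v^y|_\Gamma=q$ and if
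\eqref{eq:lin} holds with the right-hand side
$\int_\Omega(F_0\cdot\psi+F_1:\nabla\psi)$. The weak form of \eqref{eq:ns} becomes
\[\cL W=\cN(W)+f,\]
where $f$ stands for $(f,0,0)$. The nonlinear term $\cN$ is written out in
Appendix~\ref{sec:app}. It is local in time, its third component is zero, and
$\cN(0,h)=(\sigma\nabla E(\cM(h)-\Delta h),0,0)$.

\paragraph{Function spaces.}
Our functions are defined for all $t\in\R$. The norms depend on three parameters
$r\in\{1,2\}$, $\varrho\in\R$ and $\Lambda\ge0$. We put $\lambda=-\Lambda+i\tau$
and write $\hat U(\lambda,k,y)$ for the Fourier transform of $e^{\Lambda t}U$ in
$(t,x)$. With $\mu=(1+|\lambda|+|k|^2)^{1/2}$, let
\[|U|_{a,p}=\Big\|\mu^a\,\big|e^{\varrho\chi|k|}\hat U\big|_{L^p(-b,0)}
\Big\|_{L^r(\R_\tau\times\Z^n)},\qquad
|h|_a=\big\|\mu^ae^{\varrho|k|}\hat h\big\|_{L^r(\R_\tau\times\Z^n)}\]
for functions on $\Omega$ and on $\Gamma$ respectively. The spaces
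$X^r_{\varrho,\Lambda}$ and $Y^r_{\varrho,\Lambda}$ are defined by the norms
\begin{align*}
\|(v,h)\|&=|v|_{3/2,2}+|\partial_yv|_{1/2,2}+|h|_2+|\partial_th|_1,\\
\|(F_0,F_1,q)\|&=|F_0|_{-1/2,2}+|F_1|_{1/2,2}+|q|_1.
\end{align*}
It is understood that $v$ is divergence-free and vanishes at the bottom, and that
$h$ and $q$ have mean zero. We omit $\Lambda$ when it is zero. A force supported
in $\{y\le-d\}$ has norm $|f|_*$ in $Y^1_\varrho$, for every $\varrho$.

We use the following three lemmas. The first and the third are proved in
Section~\ref{sec:spectral}, and the second in Appendix~\ref{sec:app}.

\begin{lemma}\label{th:forward}
There is $\rho>0$ such that, for $|\varrho|\le\rho$ and $r\in\{1,2\}$, the
equation $\cL W=F$ has a unique solution $W\in X^r_\varrho$ for each
$F\in Y^r_\varrho$, and $\|W\|\le C\|F\|$. If $F$ vanishes for $t<t_0$, so does
$W$.
\end{lemma}

\begin{lemma}\label{th:nonlin}
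\begin{enumerate}
\item[(a)] For $0\le\varrho\le\rho$, the map $\cN$ is analytic from a small ball
of $X^1_\varrho$ to $Y^1_\varrho$, and $\cN(0)=0$.
\item[(b)] If $|\varrho|\le\rho$ and $W$ is small in $X^1_{|\varrho|}$, then
$\cN'(W)$ maps $X^r_{\varrho,\Lambda}$ to $Y^r_{\varrho,\Lambda}$ with norm at
most $C\|W\|_{X^1_{|\varrho|}}$, where $C$ does not depend on $\Lambda$.
\item[(c)] Multiplication by a function $\vartheta(t)$ in $C_c^\infty(\R)$ is
bounded on all these spaces, and from $X^1_\varrho$ to $X^2_\varrho$.
\item[(d)] For a function supported in $-1\le t\le4T$, the norm with parameter
$\Lambda\ge1$ is at most $C_T\Lambda^Ce^{5\Lambda T}$ times the norm with
parameter $0$.
\end{enumerate}
\end{lemma}

The next lemma is an estimate backward in time. The symbols $\Pi_{\le N/2}$ and
$\Pi_{\ge2N}$ denote the projections on $|k|\le N/2$ and $|k|\ge2N$.

\begin{lemma}\label{th:backward}
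There are $C$ and $K_0\geq1$ such that the following holds for $K\ge K_0$,
$N\ge N_0(K)$ and $\Lambda=KN$. Let $Z=(v,h)\in X^2_{0,\Lambda}$ be compactly
supported in time, with $\cL Z=(F_0,F_1,q)$. Then, in the norms with parameters
$(r,\varrho,\Lambda)=(2,0,KN)$,
\begin{align*}
\|(v,0)\|&\le C\big(\|(F_0,F_1,0)\|+K^{-1}|q|_1+\mathcal R\big),\\
\|Z\|&\le C\big(\|(v,0)\|+|q|_1+\mathcal R\big),
\end{align*}
where $\mathcal R=\|\Pi_{\le N/2}Z\|+\|(0,\Pi_{\ge2N}h)\|$.
\end{lemma}

\paragraph{The Cauchy problem.}
By Lemmas~\ref{th:forward} and~\ref{th:nonlin} and the contraction principle, the
equation $\cL W=\cN(W)+F$ has a unique small solution $W=\cS(F)\in X^1_0$ for each
small $F\in Y^1_0$. The map $\cS$ is analytic, and
$\|\cS(F)\|_{X^1_\rho}\le C\|F\|_{Y^1_\rho}$ when the right-hand side is small.
Picard's iteration shows that $\cS(F)$ on $\{t<t_0\}$ depends only on $F$ on
$\{t<t_0\}$.

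We encode the initial state $(0,h_0)$ by giving the fluid a past. Fix
$\beta\in C^\infty(\R)$ with $\beta=0$ on $(-\infty,-1]$ and $\beta=1$ on
$[0,\infty)$. For $\Lambda\ge1$, let $h^\Lambda=\beta(\Lambda t)h_0$ and
\[F^\Lambda[h_0]=\big(\mathbf 1_{t<0}\nabla E(gh^\Lambda-\sigma\cM(h^\Lambda)),
\ 0,\ \partial_th^\Lambda\big).\]
The jump at $t=0$ gives a Fourier transform of size $1/|\tau|$, which is
integrable against $\mu^{-1/2}$. Thus
$\|F^\Lambda[h_0]\|_{Y^1_0}\le C\Lambda^C|h_0|_{H^5}$ for small $h_0$. For $t<0$,
the pair $(0,h^\Lambda)$ solves the equation with source $F^\Lambda[h_0]$. So, if
$f$ is small and supported in $t\ge0$, and $\Lambda^C|h_0|_{H^5}$ is small, then
\begin{equation}\label{eq:sol}
W=\cS\big(f+F^\Lambda[h_0]\big)
\end{equation}
equals $(0,h^\Lambda)$ for $t\le0$ and solves \eqref{eq:ns} for $t>0$.

Conversely, any small $W\in X^1_0$ with these two properties is given by
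\eqref{eq:sol}. Indeed, the defect in the equation is supported at $t=0$. After
pairing with a test field, its Fourier transform in time is a polynomial that is
integrable against $(1+|\tau|)^{-1/4}$, hence zero. It follows that changing
$\Lambda$ to $\Lambda'$ only adds $(0,h^{\Lambda'}-h^\Lambda)$ to $W$, and this
vanishes for $t\ge0$. The restriction of $W$ to $t\ge0$ is what we call
\emph{the solution starting from $(0,h_0)$}.

Finally, if $W(T)=0$ and $f$ vanishes after $T$, then $W=0$ for all $t\ge T$. This
follows from the energy identity
\[\frac d{dt}\Big(\int\frac{|u|^2}2+\int_{\T^n}\Big(\frac{gh^2}2
+\sigma\big(\sqrt{1+|\nabla h|^2}-1\big)\Big)\Big)=-2\nu\int|D(u)|^2,
\qquad t>T,\]
obtained by taking $\psi=v$. The computation is the usual one for $W$ smooth in
$(t,x)$. It extends to $X^1_0$ by mollification in these variables, since each
term, integrated against a test function of $t$, is continuous on $X^1_0$ by the
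estimates of Appendix~\ref{sec:app}.

\subsection{The case of the nonlinear equations}\label{sec:nlproof}

\begin{proof}[Proof of Theorem~\ref{th:nl}]
Let $\rho$ be given by Lemma~\ref{th:forward}. A large constant $K$ and a small
constant $\delta_0$ will be chosen at the end. We set
\[T=T_0=\frac{\rho}{40K},\qquad\Lambda=KN,\qquad\eps=e^{-\rho N/2}.\]
The implied constants in $O(\cdot)$ may depend on $K$, but not on $N$ or $f$. The
constants written $C$ depend on none of $K$, $\delta_0$, $N$, $f$. Suppose that
the solution $W$ starting from $(0,\eps\cos Nx_1)$ reaches rest at some time not
larger than $T$, after which the control is zero. Then $W=0$ for $t\ge T$.

\paragraph{Linearization around the controlled flow.}
Let $W_f=\cS(f)$ be the flow that the control creates from rest. It satisfies
$\|W_f\|_{X^1_\rho}\le C\delta_0$. We have
$F^\Lambda[\eps\cos Nx_1]=\eps S+O(N^C\eps^2)$ in $Y^1_0$, where $S=(S_0,0,q_0)$ and
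\[S_0=\mathbf 1_{t<0}\,(g+\sigma N^2)\,\beta(\Lambda t)\,\nabla E(\cos Nx_1),
\qquad q_0=\Lambda\beta'(\Lambda t)\cos Nx_1.\]
This source has frequency $N$ and is supported where $\chi=1$. Hence its norm in
$Y^r_\varrho$ is $O(N^Ce^{\varrho N})$. Taylor's formula for $\cS$ gives
\begin{equation}\label{eq:taylor}
W=W_f+\eps Z+O(N^C\eps^2)\ \text{ in }X^1_0,\qquad\text{where }
\cL Z=\cN'(W_f)Z+S.
\end{equation}
If $\delta_0$ is small, the Neumann series for $Z$ converges in each $X^r_\varrho$
with $|\varrho|\le\rho$. Therefore $Z$ vanishes for $t<-1/\Lambda$, and
\begin{equation}\label{eq:loc}
\|Z\|_{X^2_{\rho}}=O(N^Ce^{\rho N}),\qquad
\|Z\|_{X^2_{-\rho}}=O(N^Ce^{-\rho N}).
\end{equation}

\paragraph{$Z$ is very small after time $T$.}
Let $\vartheta_1\in C_c^\infty((T,4T))$ be equal to $1$ near $[2T,3T]$. Since
$\vartheta_1W=0$, we get from \eqref{eq:taylor} and Lemma~\ref{th:nonlin}(c) that
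\[\vartheta_1Z=-\eps^{-1}\vartheta_1W_f+O(N^C\eps)\quad\text{in }X^2_0.\]
We split the norm of $\vartheta_1Z$ in $X^2_0$ into two regions of the variables
$(k,y)$, with $\chi=1$ for the surface component. Where $\chi(y)|k|\le3N/4$, the
second bound in \eqref{eq:loc} gives $O(N^Ce^{3\rho N/4-\rho N})$. Where
$\chi(y)|k|>3N/4$, the last display and the bound on $W_f$ in $X^1_\rho$ give
$O(\eps^{-1}e^{-3\rho N/4}+N^C\eps)$. Thus
\begin{equation}\label{eq:late}
\|\vartheta_1Z\|_{X^2_0}=O(N^Ce^{-\rho N/4}).
\end{equation}

\paragraph{Estimate backward in time.}
Let $\vartheta_2\in C_c^\infty((-2,3T))$ be equal to $1$ on $[-1,2T]$, and write
$\tilde Z=\vartheta_2Z=(v,h)$. Then
\[\cL\tilde Z=\cN'(W_f)\tilde Z+S+\mathcal C,\]
where the commutator $\mathcal C$ is supported in $2T\le t\le3T$. If $Z=(v_Z,h_Z)$,
then by locality in time
\[\mathcal C=\vartheta_2'\vartheta_1\,(v_Z,0,h_Z)
+\vartheta_2\cN'(W_f)(\vartheta_1Z)-\cN'(W_f)(\vartheta_2\vartheta_1Z).\]
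So $\mathcal C$ is $O(N^Ce^{-\rho N/4})$ in $Y^2_0$, by \eqref{eq:late}. By
\eqref{eq:loc}, $\Pi_{\le N/2}\tilde Z$ and $(0,\Pi_{\ge2N}h)$ are
$O(N^Ce^{-\rho N/2})$ in $X^2_0$.

From now on, the norms have parameters $(2,0,\Lambda)$. As
$5\Lambda T=\rho N/8$, Lemma~\ref{th:nonlin}(d) shows that $\|\mathcal C\|$ and
the term $\mathcal R$ of Lemma~\ref{th:backward} are $O(N^Ce^{-\rho N/8})$. In
particular they tend to zero as $N\to\infty$. For the source, Plancherel's theorem
and the scaling in $t$ give, when $N\ge K$,
\[|S_0|_{-1/2,2}\le CN^2\Lambda^{-1/2}=CK^{-1}N\Lambda^{1/2},\qquad
|q_0|_1\le CN\Lambda^{1/2}.\]
By Lemmas~\ref{th:backward} and~\ref{th:nonlin}(b),
\begin{align*}
\|(v,0)\|&\le C\big(\delta_0\|\tilde Z\|+K^{-1}N\Lambda^{1/2}\big)+o(1),\\
\|\tilde Z\|&\le C\big(\|(v,0)\|+N\Lambda^{1/2}\big)+o(1).
\end{align*}
For small $\delta_0$, we conclude that
\begin{equation}\label{eq:v}
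\|(v,0)\|\le C(\delta_0+K^{-1})N\Lambda^{1/2}+o(1).
\end{equation}

\paragraph{Conclusion.}
Let $v_N(t)$ be the coefficient of $e^{iNx_1}$ in $v^y|_\Gamma$. We take the same
coefficient in $\partial_th=v^y|_\Gamma+q_0+\vartheta_2'h_Z$ and integrate over
$\R$. Since $h$ is compactly supported in time, \eqref{eq:late} gives
\[\int_\R v_N\,dt=-\frac12+o(1).\]
On the other hand, the trace inequality \eqref{eq:trace} below and $\mu\ge N$ give
$|e^{\Lambda t}v_N|_{L^2(\R)}\le CN^{-1}\|(v,0)\|$. As $v_N$ vanishes for
$t<-1/\Lambda$, the Cauchy--Schwarz inequality and \eqref{eq:v} yield
\[\Big|\int_\R v_N\,dt\Big|\le C\Lambda^{-1/2}N^{-1}\|(v,0)\|
\le C(\delta_0+K^{-1})+o(1).\]
We choose $K$ and $\delta_0$ so that $C(\delta_0+K^{-1})\le1/4$. This is a
contradiction for large $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{th:cost}]
Suppose that such forces $f_\eps$ exist along a sequence $\eps\to0$. Since $\cS$ is
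analytic, the corresponding solution differs by $O(\eps^2)$ in $X^1_0$ from the
solution of the linearized equations with the same control and the same initial
state. The latter therefore satisfies $m_k(T)=O(\eps^2)$ for each $k$. By
\eqref{eq:Phi} and \eqref{eq:moment},
$\eps|L_j(h_0)|\le C'C_1\eps+C_j\eps^2$, with $C'$ independent of $j$. Letting
$\eps\to0$ shows that $L_j(h_0)$ is bounded, contrary to the choice of $h_0$.
\end{proof}

\section{Estimates for multipliers of harmonic polynomials}\label{sec:mult}

In this section we prove Lemma~\ref{th:mult}. We write $\gamma(|D|)$ as an average
of translations in $s$ whose directions are close to the downward one.

Let $M=\sup_{\cK^\delta}|H|$. By the Poisson integral on the ball of radius
$\delta$ around a point of $\cK$, there is $\delta_1>0$, depending only on $\delta$
and $n$, such that the derivatives of $H$ of order at most $5$ are bounded by $CM$
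at all complex points within distance $\delta_1$ of $\cK$. Choose
$\alpha\in(0,\pi/2)$ with $R\tan\alpha\le\delta_1$, and let $\theta=\pi/2-\alpha$.
We claim that, for $(x,s)\in\cK$ and $\xi\in e^{\pm i\alpha}\R_+$,
\begin{equation}\label{eq:ray}
|\partial_s^4H(x,s-\xi)|+|\nabla_x\partial_s^4H(x,s-\xi)|
\le CMe^{-(\kappa_0+1)\re\xi}.
\end{equation}
If $\re\xi\le s+R$, then $(x,s-\re\xi)\in\cK$ and $|\im\xi|\le\delta_1$, so the
claim follows from the previous bound. Suppose that $\re\xi\ge s+R$. Since
$\cK^\delta$ contains $\T^n\times\{-R+\delta\}$, we have
$|a_k|\le Me^{|k|(R-\delta)}$. The left-hand side of \eqref{eq:ray} is then at most
\[2M\sum_{|k|\ge\kappa_0+1}|k|^5e^{-\delta|k|}e^{|k|(s+R-\re\xi)},\]
which proves the claim.

Let $\kappa\ge\kappa_0+1$ be real. Cauchy's formula gives
\[\gamma(\kappa)=\frac{\kappa^4}{2\pi i}\int_{\partial\Sigma(\theta,\kappa_0)}
\frac{\gamma(w)}{w^4}\,\frac{dw}{w-\kappa}.\]
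On the half-line $w\in\kappa_0+e^{\pm i\theta}\R_+$, we write
\[\frac1{\kappa-w}=\int_{e^{\pm i\alpha}\R_+}e^{(w-\kappa)\xi}\,d\xi.\]
Here $(w-\kappa_0)\xi$ is purely imaginary, so $|e^{w\xi}|=e^{\kappa_0\re\xi}$.
Applying these formulas to each term of $H$, we obtain
\[\gamma(|D|)H(x,s)=-\frac1{2\pi i}\int_{\partial\Sigma(\theta,\kappa_0)}
\frac{\gamma(w)}{w^4}\int_{e^{\pm i\alpha}\R_+}
e^{w\xi}\,\partial_s^4H(x,s-\xi)\,d\xi\,dw.\]
By \eqref{eq:ray}, the inner integral is bounded by $CM$, and
$|\gamma(w)w^{-4}|\le|w|^{-2}$ is integrable. The same argument applies to
$\nabla_xH$.\qed

\section{Spectral analysis of the Fourier components}\label{sec:spectral}
\subsection{The slow mode}\label{sec:slow}

We prove Proposition~\ref{th:slow}. Look for a solution
$e^{\lambda t}(\varphi_k,\zeta_k)$ of the stated form, and let primes denote
derivatives in $y$. The horizontal momentum equation gives the pressure
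$\kappa^{-2}\big(\nu V'''-(\nu\kappa^2+\lambda)V'\big)e^{\lambda t+ik\cdot x}$.
The remaining equations are
\begin{gather*}
(\partial_y^2-\kappa^2)(\partial_y^2-m^2)V=0,\qquad m^2=\kappa^2+\lambda/\nu,\\
V''+\kappa^2V=0,\qquad
\lambda\big(\nu V'''-(3\nu\kappa^2+\lambda)V'\big)=\kappa^2(g+\sigma\kappa^2)V
\qquad\text{at }y=0,\\
V=V'=0\qquad\text{at }y=-b.
\end{gather*}
We study them for large complex $\kappa$ with $|\arg\kappa|\le\theta$, and
$\lambda=\alpha\kappa$ with $|\alpha+c|\le c/2$. We take
$m=\kappa(1+\alpha/\nu\kappa)^{1/2}$. Then $m-\kappa=\alpha/2\nu+O(1/\kappa)$ is
bounded and bounded away from zero. The differential equation has the solutions
\[V_1=e^{\kappa y},\quad V_2=\kappa\,\frac{e^{my}-e^{\kappa y}}{m-\kappa},\quad
V_3(y)=V_1(-b-y),\quad V_4(y)=V_2(-b-y).\]
For $0\le j\le3$, we have $\kappa^{-j}V_1^{(j)}(0)=1$ and
$\kappa^{-j}V_2^{(j)}(0)=j+O(1/\kappa)$. Also, $\kappa^{-j}V_1^{(j)}$ and
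$\kappa^{-j}V_2^{(j)}$ are $O(|\kappa||e^{\kappa y}|)$ on $[-b,0]$.

We divide the four boundary conditions by $\kappa^2$, $\kappa^4$, $1$ and $\kappa$.
For $V=\sum c_iV_i$, they form a linear system whose matrix is holomorphic in
$(\alpha,\kappa)$ and equals
\[\begin{pmatrix}2&2&0&0\\-2\nu\alpha-\sigma&0&0&0\\0&0&1&0\\0&0&-1&-1
\end{pmatrix}+O(1/\kappa).\]
Its determinant is $-4\nu(\alpha+c)+O(1/\kappa)$. By Rouch\'e's theorem, it has
exactly one zero $\alpha(\kappa)$ in the disk when $|\kappa|$ is large. This zero
is simple, hence holomorphic in $\kappa$, and $\alpha(\kappa)=-c+O(1/\kappa)$. We
set $\lambda(\kappa)=\kappa\alpha(\kappa)$.

The minor formed by rows $1,3,4$ and columns $2,3,4$ is invertible. So the kernel
is spanned by a vector with $c_1=1$, which is bounded and holomorphic in $\kappa$.
The last two rows show that $c_3$ and $c_4$ are $O(|\kappa||e^{-\kappa b}|)$.
Therefore $V(\kappa,0)\to1$. Since $|e^{-\kappa(2b+y)}|\le|e^{\kappa y}|$ on
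$[-b,0]$, the bounds on $V$ and $\partial_yV$ follow. It remains to take $\kappa_0$
large enough.\qed

\subsection{Resolvent estimate in the right half-plane}

We prove Lemma~\ref{th:forward}, first for $\varrho=0$. Fix $k$ and $\lambda$. For
functions of $y$, we write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and the
scalar product of $L^2(-b,0)$. Let
\[\cV_k=\{\psi\in H^1(-b,0)^{n+1}:\ ik\cdot\psi^x+\partial_y\psi^y=0,\
\psi(-b)=0\},\qquad\tn\psi=\mu|\psi|+|\partial_y\psi|.\]
After a Fourier transform, $\cL W=F$ becomes
\begin{equation}\label{eq:res}
\lambda(v,\psi)+a_k(v,\psi)+G_kh\,\overline{\psi^y(0)}=\ell(\psi)
\quad(\psi\in\cV_k),\qquad\lambda h-v^y(0)=q.
\end{equation}
Here $a_k$ is the viscous form, and the norm of $\ell$ dual to $\tn\cdot$ satisfies
$\|\ell\|\le C(\mu^{-1}|\hat F_0|+|\hat F_1|)$. Korn's inequality for fields
vanishing at the bottom \cite{beale81} reads
\[(1+|k|^2)|\psi|^2+|\partial_y\psi|^2\le Ca_k(\psi,\psi).\]
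Integrating $\partial_y|\psi^y|^2$ and using the divergence condition, we also have
\begin{equation}\label{eq:trace}
|\psi^y(0)|\le|k|^{1/2}|\psi|.
\end{equation}

Let $\re\lambda\ge0$ and $M=\|\ell\|+\mu^{1/2}|q|$. We claim that
\begin{equation}\label{eq:resest}
\tn v+(\mu^{3/2}+\mu^{1/2}|\lambda|)|h|\le CM.
\end{equation}
For $k=0$ we have $h=q=0$, and it suffices to take $\psi=v$. Let $k\ne0$ and
$B=\tn v+M$. By \eqref{eq:trace},
\begin{equation}\label{eq:kin}
\mu^{1/2}|\lambda||h|\le\tn v+\mu^{1/2}|q|\le B.
\end{equation}
The field with $\psi^y=\chi_0e^{|k|y}$ and $\psi^x=ik|k|^{-2}\partial_y\psi^y$
belongs to $\cV_k$ and has $\tn\psi\le C\mu|k|^{-1/2}$. Testing with it gives
$|k|^{5/2}|h|\le C\mu B$. We use this bound if $|\lambda|\le|k|^2$, and
\eqref{eq:kin} otherwise. In both cases $\mu^{3/2}|h|\le CB$, and thus
$G_k|h|\le C|k|^{1/2}B$.

Testing now with $\psi=v$, we get
\[\lambda|v|^2+a_k(v,v)+G_k\bar\lambda|h|^2=\ell(v)+G_kh\bar q.\]
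The right-hand side is at most $CMB$ in modulus. Taking real parts,
$a_k(v,v)\le CMB$. By \eqref{eq:trace} and Korn's inequality,
\[G_k|\lambda||h|^2\le CB\big(|k||v|+|k|^{1/2}|q|\big)\le CB(MB)^{1/2}.\]
The same identity now bounds $|\lambda||v|^2$, and we arrive at
$B^2\le CB(MB)^{1/2}$. So $B\le CM$, which proves \eqref{eq:resest}.

Problem \eqref{eq:res} is a compact perturbation of a coercive one, so
\eqref{eq:resest} implies that it is uniquely solvable. We multiply
\eqref{eq:resest} by $\mu^{1/2}$ and take the $L^r$ norm on $\re\lambda=0$. This
gives the estimate of Lemma~\ref{th:forward} for $\varrho=0$. For each $k$, the
solution operator is holomorphic and polynomially bounded on $\re\lambda\ge0$. The
statement on supports follows from the Paley--Wiener theorem.

\subsection{Agmon estimate}

We now treat $\varrho\ne0$; only $k\ne0$ is concerned. Multiplication by
$w=e^{\varrho\chi(y)|k|}$ does not preserve the divergence condition, so we correct
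it. Let
\[Q\psi=\Big(i\chi'\frac k{|k|}\psi^y,\ 0\Big),\qquad
T^\pm\psi=w^{\pm1}(\psi\pm\varrho Q\psi).\]
A direct computation shows that $T^\pm$ preserve $\cV_k$, and they are inverse to
each other because $Q^2=0$. Set $\tilde v=T^+v$, $\tilde h=e^{\varrho|k|}h$ and
$\tilde q=e^{\varrho|k|}q$. In \eqref{eq:res}, we write $v=T^-\tilde v$ and take
$T^+\psi$ as test field. The factors $w^{-1}$ and $w$ cancel. A derivative that
falls on one of them produces a factor $\varrho|k|\chi'$. Hence
$(\tilde v,\tilde h)$ solves \eqref{eq:res} with data $\ell\circ T^++\ell_1$ and
$\tilde q$, where, for $|\varrho|\le1$,
\[\|\ell_1\|\le C|\varrho|\,\tn{\tilde v},\qquad
\|\ell\circ T^+\|\le C\big(\mu^{-1}|w\hat F_0|+|w\hat F_1|\big).\]
If $|\varrho|\le\rho$ and $\rho$ is small, $\ell_1$ is absorbed in
\eqref{eq:resest}. Since $\mu|wv|+|w\partial_yv|\le C\tn{\tilde v}$, this completes
the proof of Lemma~\ref{th:forward}.\qed

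\subsection{Proof of Lemma~\ref{th:backward}}

As $Z$ is compactly supported in time, \eqref{eq:res} holds on the line
$\re\lambda=-\Lambda$. The frequencies $|k|\le N/2$ are contained in $\mathcal R$.
Let $|k|>N/2$. If $N$ is large compared with $K$, Korn's inequality gives
$\Lambda|v|^2\le\frac12a_k(v,v)$. Then
\[\tn v^2\le C\big|\lambda|v|^2+a_k(v,v)\big|,\]
with $C$ independent of $K$. Taking $\psi=v$ in \eqref{eq:res} and using
\eqref{eq:trace}, we obtain
\begin{equation}\label{eq:fast}
\tn v\le C\big(\|\ell\|+|k|^{3/2}|h|\big).
\end{equation}
For $|k|\ge2N$, the contribution of $h$ is contained in $\mathcal R$, and
\eqref{eq:fast} is all that we need.

Let $N/2<|k|<2N$. Then $|\lambda|\ge K|k|/2$ and $\mu\le C|\lambda|$. The first
inequality of \eqref{eq:kin} holds for all $\lambda$, and it gives
\begin{align*}
(\mu^{3/2}+\mu^{1/2}|\lambda|)|h|&\le C\big(\tn v+\mu^{1/2}|q|\big),\\
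|k|^{3/2}|h|&\le2K^{-1}\big(\tn v+\mu^{1/2}|q|\big).
\end{align*}
For $K$ large, we insert the second line in \eqref{eq:fast} and get
$\tn v\le C(\|\ell\|+K^{-1}\mu^{1/2}|q|)$. Multiplying these estimates by
$\mu^{1/2}$ and taking $L^2$ norms proves the lemma.\qed

\section{Conclusion and open problems}

A viscous fluid in a rigid container and an inviscid fluid with a capillary surface
are both locally controllable in any time. For a viscous fluid with a capillary
surface, we have shown that:
\begin{itemize}
\item the linearized equations are never null-controllable if the control misses a
vertical segment, however small the viscosity is;
\item they are not null-controllable before the time $2\nu d/\sigma$ if the control
acts at depth at least $d$;
\item the nonlinear equations are not small-time locally null-controllable by such
a force.
\end{itemize}

We have not proved any positive result. The slow modes suggest that $2\nu d/\sigma$
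is the exact minimal time of the linearized equations for
$\omega=\T^n\times[-b,-d]$.

For the nonlinear equations, Theorem~\ref{th:nl} concerns small times and small
interior forces, and Corollary~\ref{th:cost} only excludes controls of linear cost.
We do not know whether the return method \cite{coron} can give controllability in
large time, or with large forces. We expect Theorem~\ref{th:nl} to remain true for a
pressure acting on a proper closed subset of the surface. Our proof does not cover
this case, which would require exponential weights that are also localized in $x$.

\begin{appendices}
\section{The nonlinear terms}\label{sec:app}

We prove Lemma~\ref{th:nonlin}. We test \eqref{eq:ns} with the divergence-free field
$(A\psi)\circ\Theta^{-1}$ and change variables. Write
$\nabla^\Theta U=(\nabla U)(\nabla\Theta)^{-1}$ for the transformed Jacobian matrix,
and $D^\Theta U$ for its symmetric part. The result is
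\begin{multline*}
\int_\Omega J\Big(\partial_t(Av)-\frac{\partial_t\eta}J\,\partial_y(Av)
+\nabla^\Theta(Av)\,Av\Big)\cdot A\psi\\
+2\nu\int_\Omega J\,D^\Theta(Av):D^\Theta(A\psi)
+\int_\Gamma(gh-\sigma\cM(h))\psi^y=\int_\Omega f\cdot\psi.
\end{multline*}
By definition, $\cN(W)=(F_0,F_1,0)$ represents the left-hand side of \eqref{eq:lin}
minus the left-hand side above, the surface term being rewritten with \eqref{eq:E}.

Let $B$ denote any analytic function of $\nabla\eta$ near $0$, and $B_0$ any such
function that vanishes at $0$. We omit indices. Since $A$ and $J$ are functions of
$\nabla\eta$, equal to $I$ and $1$ at $0$, the component $F_1$ is a sum of terms
\begin{equation}\label{eq:F1}
B_0\nabla v,\qquad B\,\nabla^2\eta\,v.
\end{equation}
The component $F_0$ is a sum of $\sigma\nabla E(\cM(h)-\Delta h)$, of terms
$B_0\partial_tv$, and of products of a function $B$ with one of
\begin{equation}\label{eq:F0}
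\partial_t\nabla\eta\,v,\quad\partial_t\eta\,\nabla v,\quad
\partial_t\eta\,\nabla^2\eta\,v,\quad v\,\nabla v,\quad\nabla^2\eta\,v\,v,\quad
\nabla^2\eta\,\nabla v,\quad\nabla^2\eta\,\nabla^2\eta\,v.
\end{equation}

\paragraph{Products.}
For all complex $\lambda,\lambda'$ and all real $a$, we have
\begin{gather*}
\mu(\lambda+\lambda',k+k')^a\le2^{|a|/2}\mu(\lambda,k)^a\mu(\lambda',k')^{|a|},\\
e^{\varrho\chi|k+k'|}\le e^{\varrho\chi|k|}e^{|\varrho|\chi|k'|}.
\end{gather*}
By Young's inequality,
\begin{equation}\label{eq:prod}
|UU'|_{a,p}\le C|U|_{a,p}\,|U'|_{|a|,\infty}.
\end{equation}
Here the product and either one of the two factors carry the parameters
$(r,\varrho,\Lambda)$, and the other factor carries $(1,|\varrho|,0)$. The constant
does not depend on $\Lambda$. The same rule holds for functions on $\Gamma$.

\paragraph{Factors.}
For any choice of parameters with $|\varrho|\le\rho$,
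\begin{multline}\label{eq:factors}
|v|_{1,\infty}+|\nabla\eta|_{1,\infty}+|\partial_t\eta|_{1,\infty}
+|\nabla^2\eta|_{0,\infty}+|\nabla v|_{1/2,2}\\
+|\nabla^2\eta|_{1/2,2}+|\partial_t\nabla\eta|_{1/2,2}+|\partial_tv|_{-1/2,2}
\le C\|W\|.
\end{multline}
For $v$, this follows from $|\lambda|\le\mu^2$ and from
$|U|_{L^\infty}^2\le2|U|_{L^2}|\partial_yU|_{L^2}$ applied to
$U=e^{\varrho\chi|k|}\hat v$. For $\eta$, recall that $\chi=1$ on the support of
$\chi_0$. The derivative of order $j$ of $\chi_0e^{|k|y}$ is $O((1+|k|)^j)$ in
$L^\infty$ and $O((1+|k|)^{j-1/2})$ in $L^2$, which gives the stated bounds.

\paragraph{Proof of (a) and (b).}
We expand $B$ and $B_0$ in power series and apply \eqref{eq:prod} and
\eqref{eq:factors} to each monomial.
\begin{itemize}
\item A term in \eqref{eq:F1} has one factor bounded in $|\cdot|_{1/2,2}$, and the
others in $|\cdot|_{1,\infty}$. It is bounded in $|\cdot|_{1/2,2}$.
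\item The terms $B_0\partial_tv$ are bounded in $|\cdot|_{-1/2,2}$.
\item A term in \eqref{eq:F0} has one factor bounded in $|\cdot|_{0,2}$, and the
others in $|\cdot|_{0,\infty}$. It is bounded in $|\cdot|_{0,2}$, hence in
$|\cdot|_{-1/2,2}$.
\item Finally, $\cM(h)-\Delta h=\dv\Psi(\nabla h)$, where $\Psi$ is analytic and
vanishes to third order at $0$. We have
$|\nabla E\dv\Psi|_{-1/2,2}\le C|\Psi|_1$ and $|\nabla h|_1\le|h|_2$.
\end{itemize}
Thus $\cN$ is a series of multilinear maps of degrees $j\ge2$ and norms at most
$C^j$. The bound holds when any one argument carries the parameters
$(r,\varrho,\Lambda)$ and the others carry $(1,|\varrho|,0)$. This proves (a) and
(b).

\paragraph{Proof of (c) and (d).}
Multiplication by $\vartheta(t)$ is a convolution in $\tau$ with a Schwartz
function. Statement (c) follows from Young's inequality as above, together with
$\ell^1\subset\ell^2$ for the sum over $k$. For (d), choose
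$\vartheta\in C_c^\infty((-2,5T))$ equal to $1$ on $[-1,4T]$. We write
$e^{\Lambda t}U=(e^{\Lambda t}\vartheta)U$ and apply \eqref{eq:prod}. The norm of
$e^{\Lambda t}\vartheta$ is at most $C_T\Lambda^Ce^{5\Lambda T}$, and the weights
$\mu$ on the two lines differ by a factor at most $(1+\Lambda)^{1/2}$.\qed
\end{appendices}

\end{document}
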